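\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A convex cylinder with smaller critical determinant than its base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 4$ we construct a centrally symmetric convex polytope
$K\subset\R^{n}$ whose critical determinant is strictly larger than that
of the cylinder $K\times[-1,1]$. Thus the theorem of Chalk, Rogers and
Yeh on convex cylinders does not extend to all dimensions. The same
polytope satisfies $\Delta(K\times K')<\Delta(K)\Delta(K')$ for every
symmetric convex body $K'$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CR} and \cite{Yeh}, Chalk and Rogers and, independently, Yeh
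show that a cylinder over a symmetric convex plane domain $K$ has the
same critical determinant as its base:
\begin{equation}\label{eqn:cyl}
    \Delta(K\times[-1,1])=\Delta(K).
\end{equation}
Mahler \cite{Mahler} had treated the disc, and Woods \cite{Woods} later
proved (\ref{eqn:cyl}) for the three-dimensional ball. Rogers
\cite{Rogers} and Davenport and Rogers \cite{DR} found non-convex star
domains for which it fails. Whether (\ref{eqn:cyl}) holds for convex
bases of every dimension has, to our knowledge, remained open, as has
the more general question of whether $\Delta$ is multiplicative on
products of convex bodies.

We answer both questions in the negative. \textit{For every $n\geq 4$
there is a convex polytope $K\subset\R^{n}$, symmetric about the origin,
such that}
\begin{equation}\label{eqn:main}
    \Delta(K)>1 \qquad\text{\textit{and}}\qquad
    \Delta(K\times K')\leq\Delta(K')
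\end{equation}
\textit{for every symmetric convex body $K'\subset\R^{m}$ and every
$m\geq 1$.} Since $\Delta([-1,1])=1$, this disproves (\ref{eqn:cyl}) for
bases of each dimension $n\geq4$. The case $n=3$ is not decided here.

Some consequences are immediate. Lattice packings of $K\times K'$ can be
denser than any product of lattice packings of the factors, whatever
$K'$ may be. We have $\Delta(K^{j})\leq\Delta(K)$ for all $j$, so
$\Delta(K)^{j}/\Delta(K^{j})$ grows exponentially. Also,
(\ref{eqn:main}) is inherited by any symmetric convex body lying between
$(1-\delta)K$ and $K$, for small $\delta$, so there are smooth and
strictly convex examples.

We recall the terminology; a general reference is \cite{GL}. All convex
bodies are compact, have nonempty interior, and are symmetric about the
origin. A lattice is \textit{admissible} for $K$ if it has no nonzero
point in the interior of $K$. The \textit{critical determinant}
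$\Delta(K)$ is the infimum of the determinants of admissible lattices,
and the lattice packing density of $K\subset\R^n$ is
$\vol(K)/(2^{n}\Delta(K))$. Products of admissible lattices are
admissible, so $\Delta(K\times K')\leq\Delta(K)\Delta(K')$ always.

Let $Q=[-1,1]^{n}$. By Minkowski's theorem $\Delta(Q)=1$. We call an
admissible lattice for $Q$ of determinant $1$ a \textit{cube lattice}.
These are the lattices $L$ for which the translates $C+v$, $v\in L$, of
the unit cube $C=\frac12Q$ tile $\R^{n}$.

Our polytope is obtained by slightly bending the facets of $Q$. Perturbing
a body whose critical lattices are known is a familiar device; Kallus
\cite{Kallus}, for instance, applies it to the ball. For the cube the
critical lattices come in continuous families, described by Haj\'os
\cite{Hajos}. We must bend the facets so that every one of these
lattices is forced to expand, while some lattice for the product is not.

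In Section \ref{sec:prelim} we attach weights to the points of a cube
lattice that lie on the facets of $Q$, and derive a criterion for a
perturbation of $Q$ to have critical determinant greater than $1$. In
Section \ref{sec:facets} we write down the perturbation and an admissible
lattice for the product. In Section \ref{sec:classify} we check the
criterion by narrowing down the cube lattices that could violate it
until none is left.

\section{Geometric Preliminaries}\label{sec:prelim}

Let $e_{1},\ldots,e_{n}$ be the standard basis of $\R^n$, and write
$s^{\pm}=\max(\pm s,0)$. We use the following theorem of Haj\'os
\cite{Hajos}, which was conjectured by Minkowski.

\begin{proposition}\label{prop:hajos}
    For every cube lattice $L$ there are a total order $\prec$ on
    $\{1,\ldots,n\}$ and a basis $b_{1},\ldots,b_{n}$ of $L$ with
    $b_{i}\in e_{i}+\sum_{j\prec i}\R e_{j}$.
\end{proposition}

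Conversely, any basis of this shape spans a cube lattice. Given a cube
lattice $L$, put
\[ V_{i}=\{v\in L \mid v_{i}=1,\ |v_{j}|<1 \text{ for } j\neq i\}, \]
and call the elements of the finite sets $V_{i}$ \textit{contacts}. A
\textit{balanced weight} on $V_{i}$ is a function $\mu\geq0$ on $V_{i}$
with $\sum\mu(v)v=e_{i}$; the $i$th coordinate of this equation says that
$\sum\mu(v)=1$. Such weights play the role of Voronoi's eutaxy
coefficients. For $v\in V_{i}$, let
\[ w(v)=\prod_{j\neq i}(1-|v_{j}|)^{+}. \]

\begin{proposition}\label{prop:weights}
    With the notation of Proposition \ref{prop:hajos}, \\
    (a) $V_{i}\subset b_{i}+\sum_{j\prec i}\Z b_{j}$; \\
    (b) $w$ is a balanced weight on $V_{i}$; and \\
    (c) for $j\neq i$,
    \[ \sum_{v\in V_{i}}w(v)(1-2|v_{j}|)=\sum_{v\in V_{i}}w(v)(1-2|v_{j}|)^{2}. \]
\end{proposition}

\begin{proof}
    (a) The translates of $C$ by this coset tile the region
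    \[ \{x \mid \tfrac12\leq x_{i}\leq\tfrac32,\ |x_{j}|\leq\tfrac12
    \text{ for } j\succ i\}. \]
    If $v\in V_{i}$, then $C+v$ meets the region in positive volume, so it
    is one of those translates.

    (b) The region in (a) contains the facet $F=C\cap\{x_{i}=\frac12\}$.
    Hence $F$ is tiled by the boxes $B_{v}=C\cap(C+v)$, $v\in V_{i}$. The
    box $B_{v}$ has $(n-1)$-dimensional volume $w(v)$ and center $v/2$,
    while $F$ has volume $1$ and center $e_{i}/2$.

    (c) Almost every unit segment in $F$ parallel to $e_{j}$ is divided
    by this tiling into pieces of lengths $1-s$ and $s$, for some
    $s\in[0,1)$. These belong to contacts with $v_{j}=s$ and $v_{j}=s-1$
    (the second piece being absent if $s=0$). Both $1-2|v_{j}|$ and its
    square have average $(1-2s)^{2}$ along the segment. Now integrate
    over the segments.
\end{proof}

Let $f_{1},\ldots,f_{n}$ be functions on $\R^{n}$, each a minimum of
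finitely many affine functions, with $f_{i}$ depending only on
$x_{1},\ldots,x_{i-1}$. For small $\eps>0$, define
\begin{equation}\label{eqn:body}
    K_{\eps}=\{x \mid x_{i}\leq1+\eps f_{i}(x)\text{ and }
    -x_{i}\leq1+\eps f_{i}(-x)\text{ for all } i\}.
\end{equation}
Bounding the coordinates one at a time, we find a constant $c$ with
\begin{equation}\label{eqn:near}
    (1-c\eps)Q\subset K_{\eps}\subset(1+c\eps)Q .
\end{equation}
Thus $K_{\eps}$ is a symmetric convex polytope. Its interior is the set
where all the inequalities in (\ref{eqn:body}) are strict.

We say that a cube lattice is \textit{blocked} if there are balanced
weights $\mu_{i}$ on the sets $V_{i}$ such that
\begin{equation}\label{eqn:blocked}
    \sum_{i=1}^{n}\sum_{v\in V_{i}}\mu_{i}(v)f_{i}(v)>0.
\end{equation}

\begin{proposition}\label{prop:criterion}
    If every cube lattice is blocked, then $\Delta(K_{\eps})>1$ for all
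    sufficiently small $\eps>0$.
\end{proposition}

\begin{proof}
    Suppose instead that, along a sequence $\eps\to0$, there are lattices
    $L_{\eps}$ admissible for $K_{\eps}$ with $\det L_{\eps}\leq1+\eps^{2}$.
    By (\ref{eqn:near}) and Mahler's selection theorem, we may assume that
    $L_{\eps}=A_{\eps}L$ for a fixed lattice $L$ and linear maps
    $A_{\eps}\to I$. The lattice $L$ is admissible for $Q$ and has
    determinant at most $1$, so it is a cube lattice. We show that it is
    not blocked.

    For $v\in V_{i}$, put $s_{v}=(A_{\eps}v)_{i}-1$. The point $A_{\eps}v$
    is not interior to $K_{\eps}$, and for small $\eps$ only one of the
    inequalities in (\ref{eqn:body}) can fail to be strict there. Hence
    \begin{equation}\label{eqn:slack}
        s_{v}\geq\eps f_{i}(A_{\eps}v)=\eps f_{i}(v)+o(\eps).
    \end{equation}

    Let $\nu(x)$ be the number of cubes $C+\lambda$, $\lambda\in L_{\eps}$,
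    that contain $x$. This is a function on $\R^{n}/L_{\eps}$ with
    integral $1$, so
    \begin{equation}\label{eqn:count}
        \det L_{\eps}-1=\int(1-\nu)\geq\vol\{\nu=0\}-\int\binom{\nu}{2}.
    \end{equation}
    We estimate the two terms on the right.

    First,
    \[ \int\binom{\nu}{2}=\frac12\sum_{0\neq v\in L}\ \prod_{j=1}^n
    \bigl(1-|(A_{\eps}v)_{j}|\bigr)^{+}. \]
    For small $\eps$, only the finitely many $v$ on the boundary of $Q$
    contribute. By (\ref{eqn:near}), each product has a factor that is at
    most $c\eps$. If $v$ has two or more coordinates equal to $\pm1$, a
    second factor tends to zero, and the product is $o(\eps)$. The other
    terms come from contacts and their negatives. Summing over all
    contacts, we therefore have
    \[ \int\binom{\nu}{2}=\sum_{v}\bigl(w(v)+o(1)\bigr)s_{v}^{-}+o(\eps). \]

    Next, for each contact $v$ choose a compact box $B_{v}'$ in the
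    relative interior of $B_{v}$. It lies in the interior of
    $C\cup(C+v)$, so it meets no other cube of the tiling $C+L$. The sets
    $B_{v}'+\lambda$, for contacts $v$ and $\lambda\in L$, are pairwise
    disjoint. Indeed, if $x\in B_{v}'$ and $x-\lambda\in B_{v'}'$, then
    $x\in C+\lambda$, so $\lambda=0$ or $\lambda=v$. In the first case
    $x\in C+v'$, so $v'=v$. In the second case $x-\lambda$ has a
    coordinate equal to $-\frac12$, which no point of $B_{v'}'$ has.

    It follows that for small $\eps$ the slabs
    \[ \{x+re_{i} \mid x\in B_{v}',\ 0<r<s_{v}\}\qquad(v\in V_{i},\ s_{v}>0) \]
    embed disjointly in $\R^{n}/L_{\eps}$. Each lies between $C$ and
    $C+A_{\eps}v$ and meets no cube of $C+L_{\eps}$. Since the volume of
    $B_{v}'$ can be taken arbitrarily close to $w(v)$,
    \[ \vol\{\nu=0\}\geq\sum_{v}\bigl(w(v)-o(1)\bigr)s_{v}^{+}. \]

    Now (\ref{eqn:count}) gives $\sum_{v}(w(v)+o(1))s_{v}\leq o(\eps)$. All
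    the $w(v)$ are positive, and $s_{v}\geq-O(\eps)$ by (\ref{eqn:slack}).
    So $s_{v}=O(\eps)$ for every contact, and
    \[ \sum_{v}w(v)s_{v}\leq o(\eps). \]
    For any balanced weight $\mu_{i}$ on $V_{i}$, linearity gives
    $\sum_{v\in V_i}\mu_{i}(v)s_{v}=(A_{\eps}e_{i})_{i}-1$, which does not
    depend on $\mu_{i}$. We may therefore replace $w$ by arbitrary balanced
    weights in the last inequality. Using (\ref{eqn:slack}), dividing by
    $\eps$ and passing to the limit, we see that (\ref{eqn:blocked}) fails
    for every choice of weights.
\end{proof}

\section{Facets}\label{sec:facets}

We now choose the functions $f_{i}$. They are built from three concave
functions of one variable:
\[ g(x)=1-2|x|,\qquad h(x)=\min(1-3x,\,4+6x),\qquad
   k(x)=\min(1+12x,\,5-12x). \]
Note that
\begin{equation}\label{eqn:zeros}
    g\leq0\text{ on }\tfrac12+\Z,\qquad h\leq0\text{ on }\tfrac13+\Z,\qquad
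    k\leq0\text{ on }\tfrac5{12}+\tfrac12\Z.
\end{equation}
Fix $n\geq4$, let $N$ be a large positive integer, and put
\begin{align*}
    f_{1}&=0,\\
    f_{2}&=k(x_{1}),\\
    f_{3}&=\min\bigl\{N^{9}(1-2x_{2})+N^{4}h(x_{1}),\ N^{9}(1+2x_{2})\bigr\},\\
    f_{4}&=\min_{\sigma,\tau=\pm1}\bigl\{N^{9}(1-2\sigma x_{3})
        +N^{3}\bigl(1-\tau(2x_{2}+x_{3})\bigr)+\phi_{\sigma\tau}(x_{1})\bigr\},\\
    f_{i}&=N^{9}g(x_{i-1})\qquad(5\leq i\leq n),
\end{align*}
where
\[ \phi_{++}=Nk,\qquad\phi_{+-}=\phi_{-+}=N^{2}g,\qquad\phi_{--}=0. \]
From now on, $K_{\eps}$ is the polytope (\ref{eqn:body}) defined by these
functions.

\begin{proposition}\label{prop:product}
    Fix $N$. For all sufficiently small $\eps$, the inequality
    $\Delta(K_{\eps}\times K')\leq\Delta(K')$ holds for every convex body
    $K'\subset\R^{m}$, $m\geq1$.
\end{proposition}

\begin{proof}
    Take $\eps$ so small that $c\eps<\frac1{12}$ in (\ref{eqn:near}). Let
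    $\Lambda'$ be admissible for $K'$, with basis $a_{1},\ldots,a_{m}$.
    Let $\Lambda_{0}\subset\R^{n}\times\R^{m}$ be generated by
    \[ c_{0}=(\tfrac12e_{1},\,a_{1}),\qquad c_{1}=(e_{1},\,0),\qquad
    (0,\,a_{j})\quad(2\leq j\leq m). \]
    Every point $(x,t)$ of $\Lambda_{0}$ has $x\in\frac12\Z e_{1}$ and
    $t\in\Lambda'$. If $t$ is interior to $K'$, then $t=0$ and
    $x\in\Z e_{1}$.

    Let $\Lambda$ be generated by $\Lambda_{0}$ and the vectors
    \begin{align*}
        c_{2}&=(\tfrac5{12}e_{1}+e_{2},\ \tfrac12a_{1}),\\
        c_{3}&=(\tfrac13e_{1}+\tfrac12e_{2}+e_{3},\ 0),\\
        c_{4}&=(-\tfrac1{12}e_{1}+\tfrac14e_{2}+\tfrac12e_{3}+e_{4},\ \tfrac12a_{1}),\\
        c_{i}&=(\tfrac12e_{i-1}+e_{i},\ 0)\qquad(5\leq i\leq n).
    \end{align*}
    With the coordinates ordered as $x_{1},t,x_{2},\ldots,x_{n}$, this
    basis is block triangular, and $\det\Lambda=\det\Lambda'$. It suffices
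    to show that $\Lambda$ is admissible for $K_{\eps}\times K'$.

    Suppose $(x,t)$ is a nonzero point of $\Lambda$ interior to the
    product. Since $x\in\frac1{12}\Z^{n}$, we have $x\in Q$. If
    $x_{2}=\cdots=x_{n}=0$, then $(x,t)\in\Lambda_{0}$, so $x=\pm e_{1}$;
    but these points are not interior to $K_{\eps}$. Hence the last
    nonzero coordinate $x_{i}$ has $i\geq2$. It is an integer, and by
    symmetry we may take $x_{i}=1$. We reach a contradiction by showing
    that $f_{i}(x)\leq0$, using (\ref{eqn:zeros}) in each case.

    If $i=2$, the point lies in $c_{2}+\Lambda_{0}$, so
    $x_{1}\in\frac5{12}+\frac12\Z$ and $k(x_{1})\leq0$.

    If $i=3$, then $x_{2}=\pm\frac12$. When $x_{2}=-\frac12$, the second
    term of the minimum defining $f_{3}$ vanishes. When $x_{2}=\frac12$,
    the point lies in $c_{3}+\Lambda_{0}$. Then $t=0$ and
    $x_{1}\in\frac13+\Z$, so the first term is at most $0$.

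    If $i=4$, there are four possibilities for $(x_{2},x_{3})$:
    \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|c|l|l}
        (x_{2},x_{3})&\sigma\tau&\text{class modulo }\Lambda_{0}&x_{1}\text{ lies in}\\ \hline
        (\frac14,\frac12)&++&c_{4}&\frac5{12}+\frac12\Z\\
        (-\frac34,\frac12)&+-&c_{4}-c_{2}&\frac12+\Z\\
        (-\frac14,-\frac12)&--&c_{4}-c_{3}&\frac1{12}+\frac12\Z\\
        (\frac34,-\frac12)&-+&c_{4}-c_{3}+c_{2}-c_{0}&\frac12+\Z
    \end{array}
    \]
    In the second and fourth lines, the given representative has first
    coordinate $-\frac12$ and zero component in $\R^{m}$, which forces
    $t=0$ and $x_1\in\frac12+\Z$. In each line, the term of $f_{4}$ indexed
    by $\sigma\tau$ equals $\phi_{\sigma\tau}(x_{1})$, which is at most $0$.

    If $i\geq5$, then $x_{i-1}=\pm\frac12$, and $f_{i}(x)=0$.
\end{proof}

We also record how the $f_{i}$ average against balanced weights. For a
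continuous function $\phi$ on $\R$, let $\widehat\phi$ be the continuous
function of period $1$ given by
\[ \widehat\phi(s)=(1-s)\phi(s)+s\phi(s-1)\qquad(0\leq s\leq1). \]
This is the average of $\phi$ over the two points $s$ and $s-1$, weighted
to have mean zero. Direct calculation gives, for $0\leq s\leq1$,
\begin{equation}\label{eqn:hats}
    \widehat g(s)=(2s-1)^{2},\qquad
    \widehat h(s)=\min\{(3s-1)^{2},1\},\qquad
    \widehat k(\tfrac16)=1.
\end{equation}
Thus the average of $g$ is positive unless $s\equiv\frac12$, and that of
$h$ is positive unless $s\equiv\frac13$. The terms of order $N^{2}$ and
higher will confine the first four basis vectors of an unblocked lattice
to two small regions, and each of the two copies of $k$ will exclude one
region.

Write $r_{2}=f_{2}$, and $r_{i}=f_{i}-N^{9}g(x_{i-1})$ for $i=3,4$. For
large $N$, the following statements hold on $Q$, as one sees by comparing
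the terms in each minimum.
\begin{enumerate}
    \item[(i)] We have $r_{3}=O(N^{4})$. Moreover $r_{3}=N^{4}h(x_{1})$
    where $x_{2}\geq\frac14$, and $r_{3}=0$ where $x_{2}\leq-\frac14$.
    \item[(ii)] We have $r_{4}=N^{3}g(x_{2}+\frac12x_{3})+O(N^{2})$. On each
    of the regions $x_{3}\geq\frac14$ and $x_{3}\leq-\frac14$, the function
    $r_{4}$ is Lipschitz with constant $O(N^{3})$.
    \item[(iii)] Where $\sigma x_{3}\geq\frac14$ and
    $\tau(2x_{2}+x_{3})\geq\frac12$, we have
    $r_{4}=N^{3}g(x_{2}+\frac12x_{3})+\phi_{\sigma\tau}(x_{1})$.
\end{enumerate}

\section{Classifying cube lattices}\label{sec:classify}

It remains to check the hypothesis of Proposition \ref{prop:criterion}.

\begin{proposition}\label{prop:all}
    If $N$ is sufficiently large, then every cube lattice is blocked.
\end{proposition}

The proof occupies this section. Suppose that for infinitely many $N$
there is an unblocked cube lattice $L=L_{N}$. All limits are taken as
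$N\to\infty$ through these values, passing to subsequences when needed.
Implied constants depend only on $n$.

Let $S$ be the sum in (\ref{eqn:blocked}) formed with the weights $w$, so
that $S\leq0$. By Proposition \ref{prop:weights}(c),
\begin{equation}\label{eqn:S}
    S=N^{9}E+R_{2}+R_{3}+R_{4},
\end{equation}
where
\[ E=\sum_{i=3}^{n}\sum_{v\in V_{i}}w(v)(1-2|v_{i-1}|)^{2},\qquad
   R_{i}=\sum_{v\in V_{i}}w(v)r_{i}(v). \]
Here $E\geq0$, $R_{2}=O(1)$, $R_{3}=O(N^{4})$ and $R_{4}=O(N^{3})$.
Consequently $E\to0$, and $R_{3}\leq O(N^{3})$.

\subsection{The order of the coordinates}
Choose $\prec$ and $b_{1},\ldots,b_{n}$ as in Proposition
\ref{prop:hajos}. If $i\prec i-1$ for some $i\geq3$, then $v_{i-1}=0$ for
all $v\in V_{i}$ by Proposition \ref{prop:weights}(a), and $E\geq1$. So
$2\prec3\prec\cdots\prec n$.

Suppose $3\prec1$. Then $b_2=e_2$, and we may take
$b_{3}=\alpha e_{2}+e_{3}$ with $0\leq\alpha<1$. Since
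$E\geq(2\alpha-1)^{2}$, we have $\alpha\to\frac12$. By (i),
$R_{3}=(1-\alpha)N^{4}h(0)=(1-\alpha)N^{4}$, which is too large. Hence
$1\prec3$.

The order therefore begins either $1,2,3,4$ or $2,1,3,4$. Omitting
trailing zeros, we can cover both cases by writing
\[ b_{1}=(1,\theta,0,0),\quad b_{2}=(u,1,0,0),\quad
   b_{3}=(p,\alpha,1,0),\quad b_{4}=(q,\beta,\gamma,1), \]
with $\theta u=0$. After subtracting multiples of earlier basis vectors
from later ones, we may assume that $|\theta|\leq\frac12$ and
$u,p,q,\alpha,\beta,\gamma\in[0,1)$. The contacts in $V_{4}$ have third
coordinate $\gamma$ or $\gamma-1$, so $E\geq(2\gamma-1)^{2}$.

\subsection{The third basis vector}
If $\theta=0$, then $E\geq(2\alpha-1)^{2}$. The contacts in $V_{3}$ with
second coordinate $\alpha$ have total weight $1-\alpha$, and their first
coordinates are congruent to $p$. By (i),
\begin{equation}\label{eqn:R3}
    R_{3}=(1-\alpha)N^{4}\,\widehat h(p)\geq0\qquad\text{when }\theta=0.
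\end{equation}

If $u=0$, let $\alpha'$ be the fractional part of $\alpha-\theta$. The
contacts in $V_{3}$ with first coordinate $p$ have total weight $1-p$ and
second coordinate congruent to $\alpha$. Those with first coordinate
$p-1$ have total weight $p$ and second coordinate congruent to $\alpha'$.
Thus
\begin{equation}\label{eqn:E3}
    E\geq(1-p)(2\alpha-1)^{2}+p(2\alpha'-1)^{2}.
\end{equation}
For each of these two groups, either its weight tends to zero, or it
splits in the limit into equal parts at $x_{2}=\pm\frac12$.

In both cases, then, $R_{3}=N^{4}\bigl(\frac12\widehat h(p)+o(1)\bigr)$. Since
$R_{3}\leq O(N^{3})$, formula (\ref{eqn:hats}) shows that
\[ p\to\tfrac13 . \]
In particular, when $u=0$ both coefficients in (\ref{eqn:E3}) are bounded
away from zero, and $\theta=\alpha-\alpha'$ for large $N$. So in both cases
\begin{equation}\label{eqn:close}
    |\alpha-\tfrac12|+|\gamma-\tfrac12|+|\theta|=O(\sqrt E).
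\end{equation}

Let $L'$ be the cube lattice obtained by replacing
$\alpha,\gamma,\theta$ with $\frac12,\frac12,0$, keeping all other entries
of the basis, and let $R_{i}'$ be the corresponding sums. We have
$R_{2}=R_{2}'=\widehat k(u)$.

For $i=3,4$, the number $R_{i}$ is the sum of $wr_{i}$ over the coset
$b_{i}+\sum_{j<i}\Z b_{j}$, where $w$ is extended to the hyperplane
$x_{i}=1$ by its defining formula. Only vectors with bounded integer
coefficients contribute, for $L$ or for $L'$. On passing from $L$ to
$L'$, each of these moves by $O(\sqrt E)$ and stays in one of the regions
$\pm x_{i-1}\geq\frac14$. On these regions $wr_{i}$ is Lipschitz with
constant $O(N^{4})$, by (i) and (ii). Hence
$R_{i}=R_{i}'+O(N^{4}\sqrt E)$.

Completing the square gives $N^{9}E-O(N^{4}\sqrt E)\geq-O(1/N)$, and
$R_{3}'\geq0$ as in (\ref{eqn:R3}). So (\ref{eqn:S}) yields
\begin{equation}\label{eqn:reduced}
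    R_{4}'\leq-\widehat k(u)+O(1/N)=O(1).
\end{equation}

\subsection{The fourth basis vector}
For $L'$, the contacts in $V_{4}$ form two layers $x_{3}=\pm\frac12$, each
of weight $\frac12$. Their second coordinates are congruent to $\beta$ in
the upper layer and to $\beta-\frac12$ in the lower one. Put
$\psi(x)=g(x+\frac14)$. The $w$-average of $g(x_{2}+\frac12x_{3})$ over
these contacts is
\[ G(\beta)=\tfrac12\bigl(\widehat\psi(\beta)+\widehat\psi(\tfrac12-\beta)\bigr), \]
where
\[ \widehat\psi(s)=
   \begin{cases}
       (2s-\frac12)(2s-1)&\text{if }0\leq s\leq\frac34,\\
       \frac12&\text{if }\frac34\leq s\leq1.
   \end{cases} \]
For $0\leq\beta\leq\frac12$ this gives $G(\beta)=4(\beta-\frac14)^{2}$. For
$\frac12\leq\beta<1$, the numbers $\beta$ and $\frac32-\beta$ lie in
$[\frac12,1]$ and one of them is at least $\frac34$, so
$G(\beta)\geq\frac14$. By (ii), $R_{4}'=N^{3}G(\beta)+O(N^{2})$. Therefore
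(\ref{eqn:reduced}) forces
\[ \eta:=\beta-\tfrac14\to0. \]

Whenever $\theta=0$ and $(\alpha,\beta,\gamma)$ is near
$(\frac12,\frac14,\frac12)$, the contacts in $V_{4}$ lie on four lines
parallel to $e_{1}$, which we call \textit{rows}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c}
    \sigma\tau&(x_{2},x_{3})&x_{1}\bmod1&\text{limit of total weight}\\ \hline
    ++&(\beta,\ \gamma)&q&\frac38\\
    +-&(\beta-1,\ \gamma)&q-u&\frac18\\
    --&(\beta-\alpha,\ \gamma-1)&q-p&\frac38\\
    -+&(\beta-\alpha+1,\ \gamma-1)&q-p+u&\frac18
\end{array}
\]
Statement (iii) applies to each row with the indicated signs. If
$w_{\sigma\tau}$ denotes the total weight of a row of $L'$, we get
\begin{equation}\label{eqn:R4}
    R_{4}'=4N^{3}\eta^{2}
    +N^{2}\bigl(w_{+-}\,\widehat g(q-u)+w_{-+}\,\widehat g(q-p+u)\bigr)
    +Nw_{++}\,\widehat k(q).
\end{equation}
All terms but the last are nonnegative, and the last is $O(N)$. By
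(\ref{eqn:reduced}) and (\ref{eqn:hats}), both $q-u$ and $q-p+u$ tend to
$\frac12$ modulo $1$. Hence $2u\to\frac13$ modulo $1$, and we may assume
that
\[ (u,q)\to(\tfrac23,\tfrac16)\qquad\text{or}\qquad(u,q)\to(\tfrac16,\tfrac23). \]

\subsection{The two remaining cases}
In the first case $\widehat k(q)\to1$. Then (\ref{eqn:R4}) gives
$R_{4}'\geq(\frac38-o(1))N$, contrary to (\ref{eqn:reduced}).

In the second case $u\neq0$, so $\theta=0$ and the table of rows applies
to $L$ itself. We keep the weights $w$ on $V_{i}$ for $i\neq4$, but on
$V_{4}$ we move almost all of the weight to the rows $+-$ and $-+$. Put
\[ D=1-\beta-2\gamma+\alpha\gamma. \]
By (\ref{eqn:close}), $D=-\eta+O(\sqrt E)\to0$. Give the rows $++$, $+-$,
$--$, $-+$ the total weights
\[ D^{+},\qquad1-\gamma-D^{+},\qquad D^{-},\qquad\gamma-D^{-}, \]
respectively. These are nonnegative for large $N$, and their sum is $1$.
In a row with $x_{1}\equiv s$, where $0\leq s<1$, divide the weight between
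$x_{1}=s$ and $x_{1}=s-1$ in the proportions $1-s$ and $s$.

Call the resulting weight $\mu$. The $\mu$-means of $x_{1}$ and $x_{3}$
vanish, and the mean of $x_{2}$ is
\[ \beta-1+2\gamma-\alpha\gamma+D^{+}-D^{-}=0. \]
On $V_4$ we have $x_{4}=1$ and $x_{j}=0$ for $j>4$, so $\mu$ is balanced.

We compute the $\mu$-average of $f_{4}$. The average of $g(x_{3})$ is
$\widehat g(\gamma)$, as it was for $w$. On the row $\sigma\tau$,
\[ 2x_{2}+x_{3}=\tau+2\eta+O(\sqrt E). \]
The left side has mean zero, so $\tau$ has mean $-2\eta+O(\sqrt E)$.
Therefore
\[ g(x_{2}+\tfrac12x_{3})=1-\tau(2x_{2}+x_{3})=-2\tau\eta+O(\sqrt E) \]
has mean $4\eta^{2}+O(\sqrt E)$. The functions $\phi_{+-}$ and $\phi_{-+}$
make nonnegative contributions, since $\widehat g\geq0$. The function
$\phi_{++}$ contributes $ND^{+}\widehat k(q)=O\bigl(N(|\eta|+\sqrt E)\bigr)$.

Finally, $R_{2}=\widehat k(u)$, and $R_{3}\geq0$ by (\ref{eqn:R3}). With the
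new weights, the sum in (\ref{eqn:blocked}) is thus at least
\[ \widehat k(u)+\bigl(N^{9}E-O(N^{3}\sqrt E)\bigr)
   +\bigl(4N^{3}\eta^{2}-O(N|\eta|)\bigr)\ \geq\ \widehat k(u)-O(1/N). \]
Since $\widehat k(u)\to\widehat k(\frac16)=1$, the lattice $L$ is blocked for
large $N$. This contradiction proves Proposition \ref{prop:all}.

Now fix $N$ as in Proposition \ref{prop:all}, and then take $\eps$ small
enough for Propositions \ref{prop:criterion} and \ref{prop:product}. The
polytope $K=K_{\eps}$ satisfies (\ref{eqn:main}), and in particular
\[ \Delta(K\times[-1,1])\leq1<\Delta(K). \]

\end{document}
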